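# A short proof of the Hansen–Reynolds–Zachary stability criterion for monotonic controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen, Reynolds and Zachary showed that the stability of a monotonic processor sharing network can be decided by making one queue infinite and comparing its load with its average service rate. We give a short proof of their theorem under its original hypotheses. The only outside results used are the basic limit theorem for countable Markov chains and the strong law for bounded i.i.d. variables. The main new step bounds an overloaded queue from below by an ordinary random walk. This removes the perturbation of stationary distributions and the Markov additive processes used in earlier proofs. A separate example disproves the conjecture that the critical case is always unstable.

## 1. The theorem

Let $R$ be a finite set of call types. For $i\in R$ let $\nu_i,\mu_i>0$ and $\kappa_i=\nu_i/\mu_i$. A *control* $b$ consists of functions $b_i:\mathbb Z_+^R\to[0,\infty)$ with $b_i(x)=0$ whenever $x_i=0$. It defines a Markov process with transitions

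$$x\to x+e_i\ \text{ at rate }\nu_i,\qquad x\to x-e_i\ \text{ at rate }\mu_i b_i(x).$$

The control is *monotonic* if each $b_i$ is bounded, nondecreasing in $x_i$, and nonincreasing in every other coordinate.

The control is *stable* if the process has a stationary probability distribution. For an irreducible process this is positive recurrence. Monotonic controls need not give irreducible processes, and we do not assume irreducibility. Fact (C) below shows that a stable process always has a unique stationary distribution, carried by a positive recurrent class that is entered almost surely from every state.

For a monotonic control, $S\subseteq R$ and $y\in\mathbb Z_+^S$, define

$$
b_i^S(y)=
\begin{cases}
\displaystyle\lim_{x_j\to\infty,\ j\notin S} b_i(x), & i\in S,\\[2mm]
\displaystyle\lim_{x_i\to\infty}\ \lim_{x_j\to\infty,\ j\notin S\cup\{i\}} b_i(x), & i\notin S,
\end{cases}
$$

where the coordinates of $x$ in $S$ are held at $y$. We call $b^S$ stable if the control $(b_i^S)_{i\in S}$ on $\mathbb Z_+^S$ is stable. This control describes the *saturated system*, in which the queues outside $S$ are infinite. For $S=\emptyset$ the state space is a single point.

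**Theorem** (Hansen, Reynolds and Zachary [1, Theorem 3.1]). *Let $b$ be monotonic, let $b^S$ be stable with stationary distribution $\pi$, and let $r\notin S$. Put $\beta=\sum_y\pi(y)\,b_r^S(y)$.*

*(i) If $\beta>\kappa_r$, then $b^{S\cup\{r\}}$ is stable.*

*(ii) If $\beta<\kappa_r$, then $b^{S\cup\{r\}}$ is unstable. In fact, under this control the number of type-$r$ calls tends to infinity almost surely, from every initial state.*

The last sentence goes slightly beyond [1], whose proof gives divergence with positive probability from sufficiently large initial queues.

## 2. Earlier proofs and what is new

**The original proof** [1] obtains (i) from a martingale strong law, a truncated minorant of the service rate, a coupling and the pathwise ergodic theorem. For (ii) it proceeds as follows.

1. Build an auxiliary process in which the other queues see queue $r$ frozen at a high level.
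2. Couple it with both the original and the saturated process, and deduce that its $S$-coordinates are positive recurrent.
3. Show that their stationary distribution tends to $\pi$ as the level grows.
4. Apply the theory of Markov additive processes.

**Borst, Jonckheere and Leskelä** [2, Theorems 2 and 3] prove closely related criteria without assuming that $b_i$ is monotone in $x_i$. Their stability argument [2, Proposition 5] is the simplest earlier one I know. It applies a mean-drift argument, with an averaging lemma, to an auxiliary dominating process. Their treatment of instability again uses a family of perturbed processes, continuity of their stationary distributions, and a transience criterion for Markov additive processes [2, Proposition 6].

**Foss, Shneer and Tyurlikov** [3] give averaged Lyapunov criteria on general state spaces when the modulating component is autonomous.

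**What is new** is chiefly the proof of (ii). Over a block of $T$ steps, queue $r$ gains least when all the other queues start empty. If queue $r$ is long, this least gain is the same as if it were infinite, and so has positive mean for suitable $T$. The least gains in successive blocks are i.i.d.

Thus we let the queue length tend to infinity only over a fixed finite number of steps, where the passage to the limit is immediate. None of steps 1–4 is needed.

For (i) we keep the mean-drift idea of [1, 2]. Starting the saturated system in equilibrium reduces it to one inequality, with no martingale, truncation or averaging lemma. Both parts use the same coupling, of a single chain started from different states.

Uniformization and monotone coupling are standard, and facts (A) and (C) below have counterparts in [2, Lemma 1 and Proposition 2]. We prove them here. Using drift over several steps goes back to Malyshev and Menshikov (see [4]). Bounding a monotone system block by block is in the spirit of the saturation rule of Baccelli and Foss [5].

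## 3. Proof of the theorem

### 3.1. One chain for both systems

The control $(b_i^{S\cup\{r\}})_{i\in S\cup\{r\}}$ is again monotonic. Rename it $b$, take $R=S\cup\{r\}$, and write states as $x=(y,n)$ with $n=x_r$. Then

$$b_i(y,\infty):=\lim_{n\to\infty}b_i(y,n)=b_i^S(y)\qquad(i\in R).$$

For $i=r$ this is the definition of $b_r^S$. For $i\in S$ it holds because the limits involved are infima, which commute. We allow $n=\infty$ as a value, with $\infty\pm1=\infty$.

Fix $M>\sup_{i,x}b_i(x)$, and choose the time unit so that $\sum_i(\nu_i+M\mu_i)=1$. Drive a discrete-time chain $X_k=(Y_k,N_k)$ by i.i.d. events of the following kinds:

- With probability $\nu_i$, a type-$i$ call arrives.
- With probability $M\mu_i$, there is a type-$i$ service attempt, carrying a mark $U$ uniform on $(0,M)$. In state $x$ it succeeds, and removes a type-$i$ call, exactly when $U<b_i(x)$.

Performing these steps at the times of a rate-one Poisson process gives the continuous-time process. The two have the same stationary distributions, so it suffices to study $X$. Started with $n=\infty$, the chain has the form $(Z_k,\infty)$, where $Z$ is the discrete-time saturated system and has stationary distribution $\pi$.

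We use the same events for all initial states, and order states coordinatewise. We need three elementary facts. The last two apply both to $X$ on the finite states and to $Z$.

**(A)** *Each step preserves the order $x\le x'$.*

This is clear for arrivals, and for a type-$i$ attempt when $x_i<x_i'$. If $x_i=x_i'$, then $b_i(x)\ge b_i(x')$, so an attempt that succeeds at $x'$ also succeeds at $x$.

**(B)** *For each finite state $z$, the chain almost surely reaches a state $\ge z$, from any start.*

Indeed, any prescribed finite string of consecutive arrivals occurs almost surely.

**(C)** *If the chain is unstable, its probability of lying in a given finite set tends to $0$. If it is stable, its law converges in total variation, from any start, to a unique stationary distribution.*

We use the basic limit theorem for countable chains [6, Chapter XV]. It says that the $k$-step probability of being at a state that is not positive recurrent tends to $0$. It also says that a positive recurrent class is closed and carries a stationary distribution, to which the law converges from within the class if the class is aperiodic.

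So stability is equivalent to the existence of a positive recurrent state $z$, and the first claim follows. If such a $z$ exists, its class is closed under arrivals and hence contains all states $\ge z$. By (B), this class is entered almost surely. It is aperiodic because attempts can fail. This proves (C).

Finally, the expected number of type-$r$ arrivals minus type-$r$ departures in a step from $x$ is

$$g(x)=\nu_r-\mu_r b_r(x).$$

The function $g(y,n)$ is nondecreasing in $y$ and nonincreasing in $n$. Any two of its values differ by at most $M\mu_r\le1$. Put

$$\gamma=\sum_y\pi(y)\,g(y,\infty)=\mu_r(\kappa_r-\beta).$$

### 3.2. Part (i): $\gamma<0$

By bounded convergence, choose a finite $m$ with $-\varepsilon:=\sum_y\pi(y)g(y,m)<0$.

Run $X$ from $(0,0)$, and run a second copy from $(Z_0,\infty)$, where $Z_0$ has law $\pi$ and is independent of the events. Then every $Z_k$ has law $\pi$, and $Y_k\le Z_k$ by (A). Hence $g(X_k)\le g(Z_k,m)+\mathbf 1\{N_k<m\}$, and taking expectations gives

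$$\mathbf E N_{k+1}-\mathbf E N_k\le-\varepsilon+\mathbf P(N_k<m).\tag{1}$$

Suppose that $X$ is unstable. Writing $|y|=\sum_i y_i$, we have for every $K$

$$\mathbf P(N_k<m)\le \mathbf P(N_k<m,\ |Y_k|\le K)+\pi\{y:|y|>K\}.$$

The first term tends to $0$ as $k\to\infty$ by (C), and the second is arbitrarily small for large $K$. So $\mathbf P(N_k<m)\to0$. Now (1) gives $\mathbf E N_k\to-\infty$, which is impossible since $N_k\ge0$. ∎

### 3.3. Part (ii): $\gamma>0$

Let $D(x)$ be the number of type-$r$ arrivals minus the number of successful type-$r$ attempts during the first $T$ steps from $x$. Thus $|D(x)|\le T$. For finite $n$ we have $D(y,n)=N_T-n$, so (A) gives

$$D(y,n)\ge D(0,n).\tag{2}$$

**Choice of $T$.** With $Z_0=0$,

$$\mathbf E D(0,\infty)=\sum_{k=0}^{T-1}\mathbf E\,g(Z_k,\infty).$$

By (C), the terms tend to $\gamma>0$. Fix $T$ so that $\mathbf E D(0,\infty)>0$.

**Choice of a level $m$.** Almost surely, no mark equals any of the countably many numbers $b_i(y,\infty)$. On this event, the chains started from $(0,n)$ and $(0,\infty)$ have the same outcomes in their first $T$ steps for all sufficiently large $n$.

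To see this, use induction on the number of steps. If the first $k$ outcomes agree for all large $n$, the two states are then $(Z_k,n+d)$ and $(Z_k,\infty)$, with $|d|\le k$. Since $b_i(Z_k,n+d)\to b_i(Z_k,\infty)$, and no mark equals this limit, the next outcomes also agree for all large $n$.

It follows that

$$W:=\min_{m\le n<\infty}D(0,n)$$

tends almost surely to $D(0,\infty)$ as $m\to\infty$. By bounded convergence, fix $m$ so that $\mathbf E W>0$.

**Comparison with a random walk.** The variable $W$ is a function of the first $T$ events alone. Let $W_j$ be the same function of the $j$th block of $T$ events. The $W_j$ are bounded and i.i.d., with positive mean. By (2),

$$N_{jT}\ge N_{(j-1)T}+W_j\qquad\text{whenever }N_{(j-1)T}\ge m.\tag{3}$$

Put $H_0=0$ and $H_j=W_1+\dots+W_j$. By the strong law, $H_j\to\infty$ almost surely, so $L=\inf_{j\ge0}H_j$ is almost surely finite.

On the event $N_0+L\ge m$, induction using (3) gives

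$$N_{jT}\ge N_0+H_j\ge m\qquad\text{for all }j.$$

Since $N$ changes by at most $T$ within a block, $N_k\to\infty$ almost surely on this event. Therefore, from any state with $N_0\ge n$,

$$\mathbf P(N_k\to\infty)\ge\mathbf P(L\ge m-n).$$

By (B) and the strong Markov property, the same bound holds from every initial state, for every $n$. Letting $n\to\infty$ shows that $N_k\to\infty$ almost surely. In particular there is no stationary distribution. ∎

## 4. The case of equality

This section is not needed for the proof. In the remark following their theorem, the authors of [1] call it the natural conjecture that $b^{S\cup\{r\}}$ is unstable when $\beta=\kappa_r$. For general monotonic controls this is false. The example below uses a drift correction of order $1/n$, a mechanism familiar from Lamperti's problem and its version on a strip [7].

**Proposition.** *There are two monotonic controls on $\mathbb Z_+^2$ with the same stable $b^{\{1\}}$ and with $\beta=\kappa_2$, of which one is stable and the other unstable.*

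*Proof.* Take $S=\{1\}$, $r=2$ and all $\nu_i=\mu_i=1$. For $c\ge0$, define the monotonic control

$$b_1(y,n)=\Big(2+\frac{c}{n+1}\Big)\mathbf 1\{y>0\},\qquad b_2(y,n)=2\cdot\mathbf 1\{y=0,\ n>0\}.$$

The process is irreducible, and $b^{\{1\}}$ does not depend on $c$. The saturated system is an M/M/1 queue with load $1/2$, so $\beta=2\pi(0)=1=\kappa_2$.

For $c=0$, the total $y+n$ is an M/M/1 queue with arrival and service rates both equal to $2$. Hence the control is unstable.

For $c=8$, let $Q$ be the generator and put $V(y,n)=(y+n)^2+5\cdot\mathbf 1\{y=0\}$. Direct calculation gives

$$
QV(y,n)=
\begin{cases}
-1, & y=0,\ n\ge1,\\[1mm]
-2+\dfrac{48}{n+1}, & y=1,\\[3mm]
4-\dfrac{8(2y+2n-1)}{n+1}\le-12, & y\ge2.
\end{cases}
$$

Foster's criterion [4] states that an irreducible process with bounded rates is positive recurrent if some $V\ge0$ has $QV$ finite everywhere and $QV\le-1$ outside a finite set. It applies here, so the control is stable. ∎

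Thus no criterion that depends on the control only through $b^S$ can settle the case of equality in general.
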